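\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\bbV{\mathbb{V}}
\def\O{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\cS{\mathcal{S}}
\def\hX{\widehat{X}}
\def\hY{\widehat{Y}}
\def\tr{\operatorname{tr}}

\title{The polar correspondence of hypersurfaces\\ and biduality of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X\subset\P^n$, $n\geq 2$, be a complex hypersurface of degree $d$. For $k<d$, its $k$--th polar variety is the closure of its image under the derivatives of order $k$ of its equation. This is the dual variety for $k=1$ and the Hessian variety for $k=2$. We extend the Biduality Theorem to higher order. We prove that every smooth hypersurface is determined, among all hypersurfaces of degree $d$, by any one of its polar varieties, up to multiplying the direct summands of its equation by certain roots of unity. For $k\geq4$, and for $k=3$ and $n\geq3$, we prove the same for every irreducible hypersurface whose dual is a hypersurface, with no condition on the singularities. If the equation has $s$ indecomposable summands, exactly $(k/\gcd(d,k))^{s-1}$ hypersurfaces share its polar variety, and the polar map has degree $\gcd(d,k)^{s-1}$. We also give a reconstruction algorithm.
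\end{abstract}

\section{Introduction}

Let $V=\C^{n+1}$ with $n\geq2$, let $F\in S^dV^*$ be an irreducible form of degree $d\geq3$, and let $X=\bbV(F)\subset\P^n$. The tangent hyperplanes of $X$ sweep out the \textsf{dual variety} $X^*$. The Biduality Theorem (see \cite{GKZ}, Chapter 1) says that $X^{**}=X$. Thus every such hypersurface, however special or singular, is determined by its image under the first order derivatives of $F$. This paper is about the analogous statement for derivatives of higher order.

For $1\leq k\leq d-1$, the \textsf{degree $k$ polar map} is
\[
\begin{array}{cccl}
g^k_F:&\bbV(F)&\dashrightarrow&\P(S^kV^*)\\[1mm]
&p&\longmapsto&\displaystyle\sum\frac{\partial^kF}{\partial x_{i_1}\cdots\partial x_{i_k}}(p)\,x_{i_1}\cdots x_{i_k}.
\end{array}
\]
The closure $P_k(F)$ of its image is the \textsf{$k$--th polar variety}. We use the same definition for reducible forms, and we call the assignment $F\mapsto P_k(F)$, on forms of degree $d$, the \textsf{polar correspondence}. Our problem is to describe its fibers.

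Polar varieties were studied by Lopez \cite{L}. For $k=2$ the problem was posed by Sendra-Arranz \cite{SA}, who calls $P_2(F)$ the \textsf{Hessian variety} and the induced rational map $H_{d,n}$ to a Hilbert scheme the \textsf{Hessian correspondence}. (It should not be confused with the Hessian determinant map of \cite{CO}.) He proves that $H_{3,n}$ and $H_{4,n}$ are birational onto their images. He also proves that on forms of Waring rank $r\leq n+1$ the correspondence has degree $2^{r-1}$ for $d$ odd and degree $1$ for $d$ even. The cases $d\geq5$ and $r>n+1$ are left open there. At the other end, the linear span of $P_{d-1}(F)$ is the span of the first derivatives of $F$. The recovery of $F$ from this span was treated by Carlson and Griffiths \cite{CG} for generic forms, by Ueda and Yoshinaga \cite{UY} for smooth forms, and by Wang \cite{W} in general.

There is one evident obstruction to biduality. Suppose that $X$ is not a cone. Then there is a unique finest decomposition
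\begin{equation}\label{eq:sum}
V=V_1\oplus\cdots\oplus V_s,\qquad F=F^{(1)}+\cdots+F^{(s)},\qquad F^{(i)}\in S^dV_i^*.
\end{equation}
We say that $F$ is a \textsf{direct sum} if $s\geq2$. Put $\gamma=\gcd(d,k)$. A \textsf{twist} of $F$ is a form
\[
c\,(\varepsilon_1F^{(1)}+\cdots+\varepsilon_sF^{(s)})\qquad\text{with } c\in\C^* \text{ and }\varepsilon_i^{k/\gamma}=1.
\]
The twists define $(k/\gamma)^{s-1}$ hypersurfaces, and they all have the same $k$--th polar variety. We say that \textsf{biduality of order $k$ holds for $F$} if the following two statements are true.
\begin{itemize}
\item The forms $G$ of degree $d$ with $P_k(G)=P_k(F)$ are exactly the twists of $F$.
\item The map $g_F^k:X\dashrightarrow P_k(F)$ is generically finite of degree $\gamma^{s-1}$.
\end{itemize}
No smoothness or irreducibility is assumed of $G$. If $F$ is not a direct sum, the two statements say that $P_k(F)$ determines $X$ and is birational to it. Write $\delta=n-1-\dim X^*$ for the \textsf{dual defect}. We prove the following two theorems.

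\begin{theorem*}[Theorem \ref{theo:singular}]
Let $X=\bbV(F)$ be irreducible and not a cone, with arbitrary singularities. Biduality of order $k$ holds for $F$ whenever $\delta+4\leq k\leq d-1$. If $\dim X^*\geq2$, it holds whenever $\delta+3\leq k\leq d-1$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{theo:smooth}]
Let $X=\bbV(F)$ be smooth. Then biduality of order $k$ holds for $F$ for all $2\leq k\leq d-1$.
\end{theorem*}

The condition involving $\delta$ cannot simply be omitted (see Example \ref{ex:defective}). For $k=2$, the second theorem gives the whole fiber of the Hessian correspondence through every smooth hypersurface. It has $2^{s-1}$ points for $d$ odd and one point for $d$ even. In particular, the open cases of \cite{SA} with $n\geq 2$ follow (Corollary \ref{cor:waring}). The theorem also gives
\[
\deg P_k(F)=d(d-k)^{n-1}/\gamma^{s-1}
\]
for every smooth $F$. The numerator, computed in \cite{L}, is the degree of the push-forward cycle.

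The main idea is that a local identification of two hypersurfaces with the same polar variety satisfies a \emph{linear} differential equation, namely \eqref{eq:flat}, in which only one of them appears. In the range of the first theorem, all local solutions of this equation turn out to be linear maps. For the Hessian variety we combine the equation with a global study of ramification. For $k=2$ the equation describes parallel fields for one of the $\alpha$--connections of a Hessian metric \cite{AN}, and it resembles the equation of the Legendre fields in \cite{Du,SS}. The comparison of second order jets in Proposition \ref{prop:rigid} is in the spirit of the theory of projective deformations of Fubini and Cartan (see \cite{JM}). We use no results from these theories.

In Section \ref{sec:sums} we reduce biduality to the linearity of certain local maps. Section \ref{sec:high} proves the first theorem and Section \ref{sec:smooth} the second. Section \ref{sec:alg} contains the reconstruction algorithm. We close with the cases that remain open.

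\section{Polar correspondence and direct sums}\label{sec:sums}

Consider first $F=F'(x')+F''(x'')$ and a $k$--th root of unity $\zeta$. Put $G=F'+\zeta^{k-d}F''$ and $y=(x',\zeta x'')$. Then $G(y)=F(x)$, and the derivatives of order $k$ of $G$ at $y$ are those of $F$ at $x$. Hence $P_k(G)=P_k(F)$. In this section we show that all linear identifications arise in this way.

From now on $F$ is irreducible, $2\leq k\leq d-1$ and $e=d-k$. We identify $F$ with the symmetric multilinear form such that $F(x,\ldots,x)=F(x)$. For $0\leq j\leq d$ we put
\[
F_j[x]=F(\underbrace{x,\ldots,x}_{d-j},\,\cdot\,,\ldots,\,\cdot\,)\in S^jV^*.
\]
Thus $g^k_F$ is induced by $x\mapsto F_k[x]$. We write $F_j$ for $F_j[x]$ when $x$ is the running point. Round brackets denote contraction, so that $F_j(v)\in S^{j-1}V^*$, $F_j(v,w)\in S^{j-2}V^*$, and so on. If $\partial_w$ is the derivative in the direction $w$, then
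\begin{equation}\label{eq:rules}
\partial_wF_j=(d-j)F_{j+1}(w),\qquad F_{j+1}(x)=F_j.
\end{equation}
A symmetric form is \textsf{concise} if its contraction with every nonzero vector is nonzero. So $F$ is concise if and only if $X$ is not a cone.

Let $\hX\subset V$ be the affine cone over $X$. Its tangent space at a smooth point is $T=\ker F_1$. Since $F_1=F_2(x)$, we have $\ker F_2\subset T$. The differential of $x\mapsto F_1[x]$ on $\hX$ is $w\mapsto(d-1)F_2(w)$, and its image contains $F_1$. Therefore, at a general point of $\hX$,
\begin{equation}\label{eq:ranks}
\operatorname{rank}F_2|_{T\times T}=\dim X^*\geq1,\qquad \dim\ker F_2=\delta.
\end{equation}

The \textsf{center} of $F$ is
\[
\cZ(F)=\{A\in\operatorname{End}(V): F(Av_1,v_2,\ldots,v_d)=F(v_1,Av_2,\ldots,v_d)\text{ for all }v_i\}.
\]
We use the following facts, due to Harrison \cite{Ha} (see also \cite{HLYZ}). If $F$ is concise, then $\cZ(F)$ is a commutative subalgebra of $\operatorname{End}(V)$, and direct sum decompositions of $F$ correspond to complete sets of orthogonal idempotents of $\cZ(F)$. The primitive idempotents are the projections $p_1,\ldots,p_s$ of \eqref{eq:sum}.

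Let $G$ be a form of degree $d$. A \textsf{transition map} from $F$ to $G$ is a holomorphic map $y:U\to V$, defined on a nonempty connected open subset of the smooth locus of $\hX$, such that
\begin{equation}\label{eq:transition}
G_k[y(x)]=F_k[x]\quad\text{and}\quad G(y(x))=0\qquad\text{for all }x\in U.
\end{equation}
A map on $U$ is \textsf{linear} if it is the restriction of an endomorphism of $V$. When proving that a holomorphic map is linear, we may shrink $U$ freely.

\begin{proposition}\label{prop:linear}
Let $F$ be concise. An endomorphism $A$ of $V$ restricts to a transition map from $F$ to $G$ if and only if
\[
A=\sum a_ip_i\quad\text{with}\quad a_1^k=\cdots=a_s^k\neq0,\qquad\text{and}\qquad G=\sum a_i^{-e}F^{(i)}.
\]
\end{proposition}
\begin{proof}
For such $A$ and $G$ we have $G_k[Ax]=F_k[x]$ and $G(Ax)=a_1^kF(x)$.

Conversely, suppose that $A$ gives a transition map. The coordinates of $G_k[Ax]-F_k[x]$ have degree $e<d$ and vanish on $\hX$, so they are zero. Polarizing, we get
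\[
F(v_1,\ldots,v_d)=G(Av_1,\ldots,Av_e,v_{e+1},\ldots,v_d).
\]
Since $F$ is concise, $A$ is invertible. The formula also shows that $F(v_1,\ldots,v_{d-1},Av_d)$ is symmetric in $v_1$ and $v_d$, so $A\in\cZ(F)$. It follows that
\[
G(Av_1,\ldots,Av_d)=F(A^kv_1,v_2,\ldots,v_d).
\]
The form $G\circ A$ vanishes on $\hX$, so it equals $cF$ for a constant $c$. Hence $A^k=c\,\mathrm{Id}$ and $c\neq0$. Thus $A$ is diagonalizable. Its eigenprojections are idempotents of $\cZ(F)$, so $A=\sum a_ip_i$ with $a_i^k=c$. Finally, $G=cF\circ A^{-1}=\sum a_i^{-e}F^{(i)}$.
\end{proof}

Since $\gcd(e,k)=\gamma$, the forms $G$ in this proposition are exactly the twists of $F$. In particular, every twist has the same $k$--th polar variety as $F$.

\begin{corollary}\label{cor:reduction}
Let $F$ be concise and let $g_F^k$ be generically finite.
\begin{enumerate}
\item If all transition maps from $F$ to $F$ are linear, then $\deg g_F^k=\gamma^{s-1}$.
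\item If all transition maps from $F$ to any $G$ are linear, then biduality of order $k$ holds for $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\hY$ be the cone over $Y=P_k(F)$. Over a small ball around a general point of $\hY$, the map $\hX\to\hY$, $x\mapsto F_k[x]$, is a trivial covering. Its sheets are related by transition maps from $F$ to $F$. By Proposition \ref{prop:linear}, the linear ones are given by $a_1^e=1$ and $(a_i/a_1)^\gamma=1$. They induce a group of $\gamma^{s-1}$ projective transformations. This group acts generically freely on $X$, because $X$ is irreducible and not a hyperplane. This proves the first claim.

If $P_k(G)=Y$, some component of $\{G=0\}\subset V$ dominates $\hY$ under $y\mapsto G_k[y]$. By generic smoothness, this map has a holomorphic section near a general point of $\hY$. Composing it with $x\mapsto F_k[x]$ gives a transition map from $F$ to $G$. If this map is linear, then $G$ is a twist.
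\end{proof}

\section{Polar correspondence of order $k\geq3$}\label{sec:high}

\subsection{Flat maps}

Let $U$ be as above and let $1\leq j\leq d-1$. We call a holomorphic map $y:U\to V$ \textsf{$j$--flat} if
\begin{equation}\label{eq:flat}
F_j(\partial_wy)=F_{j+1}(w,y)\qquad\text{for all }w\in T.
\end{equation}
The $j$--flat maps form a vector space containing $x$ and the $p_ix$. Contracting with $x$ shows that a $j$--flat map is $i$--flat for all $1\leq i\leq j$.

\begin{lemma}\label{lemma:flat}
Every transition map $y$ is $k$--flat and satisfies $F_k(y,\ldots,y)=0$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:transition} gives $G_{k+1}[y](\partial_wy)=F_{k+1}(w)$. We contract with $y$ and use $G_{k+1}[y](y)=G_k[y]=F_k$ to obtain \eqref{eq:flat}. Moreover, $F_k(y,\ldots,y)=G(y)=0$.
\end{proof}

To extract $\partial_wy$ from \eqref{eq:flat} we need $F_j$ to be concise.

\begin{lemma}\label{lemma:concise}
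If $F$ is concise and $\delta+2\leq j\leq d$, then $F_j[x]$ is concise for general $x\in\hX$.
\end{lemma}
\begin{proof}
On a dense open subset of $\hX$, the spaces $K_j=\{v:F_j(v)=0\}$ form vector bundles. We have $K_{j+1}\subset K_j$, and $K_2$ has rank $\delta$. So it suffices to exclude $K_{j+1}=K_j\neq0$ for $2\leq j<d$. In that case every local section $v$ of $K_j$ satisfies
\[
F_j(\partial_wv)=-(d-j)F_{j+1}(w,v)=0.
\]
Thus $K_j$ is stable under differentiation, so it is a constant subspace of $V$. For $0\neq v\in K_j$, the form $F_1(v)$ of degree $d-1$ vanishes on $\hX$. Hence it is zero, and $F$ is not concise.
\end{proof}

\subsection{Linearity of flat maps}

\begin{proposition}\label{prop:rigid}
Let $F$ be concise. Assume that $k\geq\delta+4$, or that $k\geq\delta+3$ and $\dim X^*\geq2$. Then every $k$--flat map is linear.
\end{proposition}
\begin{proof}
We work near a general point of $U$. Subscripts $a,b,c$ on $x$, $y$ and $A$ denote derivatives with respect to local coordinates of $\hX$. Let $1\leq i\leq k-1$. Differentiating $F_i(y_a)=F_{i+1}(x_a,y)$ gives
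\begin{multline*}
F_i(y_{ab})+(d-i)F_{i+1}(x_b,y_a)\\
=F_{i+1}(x_{ab},y)+F_{i+1}(x_a,y_b)+(d-i-1)F_{i+2}(x_a,x_b,y).
\end{multline*}
Since $y$ is $(i+1)$--flat, we have $F_{i+1}(x_b,y_a)=F_{i+2}(x_a,x_b,y)=F_{i+1}(x_a,y_b)$. So these three terms cancel. Together with \eqref{eq:rules} and \eqref{eq:flat}, this yields
\begin{equation}\label{eq:jets}
\begin{gathered}
F_i(y)=F_{i+1}(x,y),\qquad F_i(y_a)=F_{i+1}(x_a,y),\\
F_i(y_{ab})=F_{i+1}(x_{ab},y).
\end{gathered}
\end{equation}
We have $F_1(x_{ab})=-(d-1)F_2(x_a,x_b)$. By \eqref{eq:ranks}, the vectors $x_a$ and $x_{ab}$ therefore span $V$. Put $j=\delta+2\leq k-1$, so that $F_j$ is concise. By \eqref{eq:jets} there is a unique holomorphic map $A:U\to\operatorname{End}(V)$ with
\begin{equation}\label{eq:A}
F_j(Av)=F_{j+1}(v,y)\qquad\text{for all }v\in V,
\end{equation}
and it satisfies $y=Ax$, $y_a=Ax_a$ and $y_{ab}=Ax_{ab}$. It remains to prove that $A$ is constant.

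Differentiating $y_a=Ax_a$ gives $A_bx_a=0$. Hence there are vectors $\beta^{(b)}$ such that
\begin{equation}\label{eq:rank one}
A_bv=F_1(v)\,\beta^{(b)}\qquad\text{for all }v\in V.
\end{equation}
We evaluate the identity $A_{bc}=A_{cb}$ on a vector $w\in T$ and obtain
\[
F_2(x_c,w)\,\beta^{(b)}=F_2(x_b,w)\,\beta^{(c)}.
\]
Suppose that $\dim X^*\geq2$. By \eqref{eq:ranks} we can choose $b,c$ with $F_2(x_b)|_T$ and $F_2(x_c)|_T$ linearly independent. Then $\beta^{(b)}=0$, and the same identity for the pair $a,b$ gives $\beta^{(a)}=0$ for every $a$.

Suppose instead that $k\geq j+2$. Then \eqref{eq:jets} holds for $i=j+1$, so $F_{j+1}(Av)=F_{j+2}(v,y)$ for all $v\in V$. Differentiating \eqref{eq:A} gives
\[
F_j(A_bv)+(d-j)F_{j+1}(x_b,Av)=(d-j-1)F_{j+2}(x_b,v,y)+F_{j+1}(v,y_b).
\]
Again the last three terms cancel. So $F_j(A_bv)=0$ for all $v$, and $A_b=0$.
\end{proof}

\begin{theorem}\label{theo:singular}
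Let $X=\bbV(F)$ be irreducible and not a cone. Biduality of order $k$ holds for $F$ whenever $\delta+4\leq k\leq d-1$. If $\dim X^*\geq2$, it holds whenever $\delta+3\leq k\leq d-1$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:concise}, $F_{k+1}$ is concise at a general point of $\hX$. So $x\mapsto F_k[x]$ is an immersion there, and $g_F^k$ is generically finite. All transition maps are linear by Lemma \ref{lemma:flat} and Proposition \ref{prop:rigid}. We conclude by Corollary \ref{cor:reduction}.
\end{proof}

For every $k\geq2$, biduality can fail when the defect is large.

\begin{example}\label{ex:defective}
Let $d\geq2k+2$ be not divisible by $k$, and choose $\zeta$ with $\zeta^k=1\neq\zeta^e$. Let $V$ be the space of triples $x=(f,z,z')$, where $f$ is a binary form of degree $d-1$ and $z,z'\in\C^2$. The forms
\[
F=f(z)+f(z'),\qquad G=f(z)+\zeta^{-e}f(z')
\]
are irreducible and concise. The derivatives of order $k$ of $(f,z)\mapsto f(z)$ involve $f$ only through its $k$--jet at $z$. If $z,z'$ are independent, Hermite interpolation gives a form $\tilde f$ with the $k$--jet of $f$ at $z$ and that of $\zeta f$ at $z'$. The point $y=(\tilde f,z,\zeta z')$ satisfies $G_k[y]=F_k[x]$ and $G(y)=F(x)$. The construction can be reversed, so $P_k(F)=P_k(G)$.

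However, $G$ is not a twist of $F$. Indeed, the first derivatives of a twist span the same space as those of $F$, and this space does not contain the derivative $z_0^{d-1}+\zeta^{-e}(z_0')^{d-1}$ of $G$.
\end{example}

\section{Polar correspondence of smooth hypersurfaces}\label{sec:smooth}

If $X$ is smooth, the maps $x\mapsto F_j[x]$ are finite on $V$ for $1\leq j\leq d-1$. In particular $\delta=0$ and $g_F^k$ is a finite morphism. Theorem \ref{theo:singular} leaves two cases: $k=2$ with $n$ arbitrary, and $k=3$ with $n=2$.

When $\delta=0$ we may shrink $U$ so that $F_2$ is nondegenerate on it. Orthogonality will always refer to $F_2$. To a $2$--flat map $y$ we attach the self-adjoint operator $A$ defined by $F_2(Av)=F_3(v,y)$. It satisfies $Ax=y$ and $Aw=\partial_wy$ for $w\in T$. In particular $\partial_xy=y$, so $y$ is locally homogeneous of degree one. Differentiating the definition of $A$ gives
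\begin{equation}\label{eq:dA}
F_2\big((\partial_wA)v\big)=(d-3)F_4(w,v,y)+F_3(v,Aw)-(d-2)F_3(w,Av),
\end{equation}
where the first term on the right is absent if $d=3$.

\subsection{Hessian varieties of direct sums}

For direct sums there is again a local argument, and smoothness is not needed.

\begin{proposition}\label{prop:sum2}
Let $k=2$ and let $F$ be a direct sum with $\delta=0$. Then every transition map from $F$ to any $G$ is linear.
\end{proposition}
\begin{proof}
Write $V=V'\oplus V''$, $F=F'+F''$ and $y=y'+y''$. We may assume that $F'$ and $F''$ do not vanish on $U$. Then both projections from $U$ are submersions. The $V'$--part of \eqref{eq:flat} reads $F'_2(\partial_wy')=F'_3(w',y')$, and $F'_2$ is nondegenerate. So $y'$ is locally a function of $x'$ alone. Similarly, $y''$ is a function of $x''$. The formula $y=y'(x')+y''(x'')$ extends $y$ to an open subset of $V$, where \eqref{eq:flat} holds for all $w\in V$. There $A$ is the Jacobian matrix of $y$, and it preserves $V'$ and $V''$.

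Put $\psi'=F'_2(y',y')$ and $\psi''=F''_2(y'',y'')$. By Lemma \ref{lemma:flat}, $\psi'+\psi''$ vanishes on $U$. So at the points of $U$ we have $\nabla\psi'=c\nabla F'$ and $\nabla\psi''=c\nabla F''$ for some function $c$. Euler's formula gives $\psi'=cF'$ and $\psi''=cF''$. Thus $\nabla(\psi'/F')=0$, and $c$ is constant. We conclude that $F_2(y,y)=cF$ on an open subset of $V$. Differentiating gives $F_2(Aw,y)=cF_1(w)$, that is, $Ay=cx$.

Now \eqref{eq:dA} holds for all $v,w\in V$, and its left side is symmetric in $v$ and $w$. Hence $F_3(v,Aw)=F_3(w,Av)$. This has two consequences. First, by \eqref{eq:dA} the trilinear form
\[
C(w,v,u)=F_2\big((\partial_wA)v,u\big)
\]
is totally symmetric. Second, $F_2(A^2w)=F_3(Aw,y)=F_3(w,Ay)=cF_2(w)$, so $A^2=c\,\mathrm{Id}$.

If $c=0$, then $A$ has a kernel in both $V'$ and $V''$, so it kills a nonzero $w\in T$ at a point of $U$. Then $F_3(w)=G_3[y](Aw)=0$ and thus $F_2(w)=0$, which is impossible. So $c\neq0$, and $V$ is the orthogonal sum of the eigenspaces of $A$ for $\pm\sqrt c$. The operator $\partial_wA$ anticommutes with $A$, so it maps each eigenspace into the other. Therefore $C$ vanishes whenever two of its arguments lie in the same eigenspace. Among any three eigenvectors, two do. Hence $C=0$ and $A$ is constant.
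\end{proof}

\subsection{Ramification of the Hessian map}\label{sec:ram}

Let $X$ be smooth and $k=2$. The cone $\hX$ is normal. So $x\mapsto F_2[x]$ lifts to a finite map $\pi:\hX\to N$, where $N$ is the normalization of the cone over the Hessian variety. We will show that $\pi$ can be ramified along a divisor only if $F$ is a direct sum.

Suppose that $\pi$ is ramified along a prime divisor $D$. Since $\pi$ is $\C^*$--equivariant, $D$ is a cone. Near a general point $p\in D$ there are coordinates $(\tau,u)$, with $u\in\C^{n-1}$, in which $D=\{\tau=0\}$ and $\pi(\tau,u)=(\tau^b,u)$ for some $b\geq2$. Fix a $b$--th root of unity $\zeta\neq1$. Then
\begin{equation}\label{eq:sigma}
y(\tau,u)=x(\zeta\tau,u)
\end{equation}
is a transition map from $F$ to $F$, defined in a neighborhood of $p$.

\begin{lemma}\label{lemma:normal form}
In suitable linear coordinates,
\[
F=x_0^d+\sum_{i=0}^{d-2}x_0^i\,f_i(x_1,\ldots,x_n),
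\]
where $x_0,f_0,\ldots,f_{d-2}$ vanish on $D$. Moreover, $F_2(v)=0$ on $D$ for $v=(1,0,\ldots,0)$.
\end{lemma}
\begin{proof}
We write $O(\tau^r)$ for a holomorphic multiple of $\tau^r$ near $p$.

\emph{Step 1: the direction of ramification is constant.}
On $D$ we have $\partial_\tau F_2=0$. So $F_3(x_\tau)=0$, and hence $F_2(x_\tau)=0$. Differentiating the last equation along $D$ gives $F_2(\partial_wx_\tau)=0$ for $w$ tangent to $D$. The finite map $x\mapsto F_1[x]$ is generically an immersion on $D$. So $\ker F_2\subset T$ meets the tangent space of $D$ trivially, and it is therefore spanned by $x_\tau$. It follows that, along $D$, the vector $x_\tau$ is a nonzero multiple of a constant vector $v$. This vector is tangent to $\hX$ and transverse to $D$, and $F_2(v)=O(\tau)$.

The map $\alpha=x-y=(1-\zeta)\tau x_\tau+O(\tau^2)$ is $2$--flat. After multiplying $\tau$ by a unit we have $\alpha=\tau v+O(\tau^2)$.

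\emph{Step 2: the function $H=F_1(v)$ on $\hX$ has order $d-1$ along $D$.}
It vanishes on $D$, but not on $\hX$ since $F$ is concise. Write $H=h\tau^m$ with $m\geq1$ and $h|_D\not\equiv0$. Fix $\nu\in V$ with $F_1(\nu)\neq0$ at $p$. For a $V$--valued function $z$, the field $\bar z=z-F_1(z)\nu/F_1(\nu)$ is tangent to $\hX$, and
\begin{equation}\label{eq:star}
(d-1)F_2(v,z)=\partial_{\bar z}H+O(\tau)\,F_1(z).
\end{equation}
Put $w=\bar v=v+O(\tau^m)$. The function $\mu=\partial_w\tau$ is a unit. Put also $\phi=F_1(\alpha)$ and $\psi=(d-1)F_2(v,\alpha)$. The flatness of $\alpha$ gives
\begin{align}
\partial_w\phi&=d\cdot F_1(\partial_w\alpha)=d\cdot F_2(w,\alpha)=\tfrac{d}{d-1}\,\psi+O(\tau^{m+1}),\label{eq:phi}\\
\partial_w\psi&=(d-1)^2F_2(v,\partial_w\alpha).\label{eq:psi}
\end{align}
Since $\bar\alpha=\tau w+O(\tau^2)$, equation \eqref{eq:star} for $z=\alpha$ reads
\[
\psi=m\mu h\tau^m+O(\tau^{m+1})+O(\tau)\,\phi.
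\]
By \eqref{eq:phi} we get $\partial_w\phi=O(\tau^m)+O(\tau)\phi$. As $\phi$ vanishes on $D$ and $w$ is transverse to $D$, this forces $\phi=O(\tau^{m+1})$. Hence $F_1(\partial_w\alpha)=O(\tau^m)$ and
\[
\partial_w\psi=m^2\mu^2h\tau^{m-1}+O(\tau^m).
\]
On the other hand, \eqref{eq:psi} and \eqref{eq:star} for $z=\partial_w\alpha=\mu v+O(\tau)$ give
\[
\partial_w\psi=(d-1)m\mu^2h\tau^{m-1}+O(\tau^m).
\]
Thus $m=d-1$.

\emph{Step 3: the normal form.}
The projection $\hX\to V/\C v$ restricts to an immersion on $D$ near $p$, and its Jacobian determinant is a unit times $H$. By Step 2, its ramification index along $D$ is $d$. So for general $x\in D$, the line $x+\C v$ meets $\hX$ at $x$ with multiplicity exactly $d$. This means that $F(v)\neq0$ and $F(x+\lambda v)=\lambda^dF(v)$ for all $x\in D$. We rescale $v$ so that $F(v)=1$, take $x_0=F(v,\ldots,v,x)$, and choose $x_1,\ldots,x_n$ vanishing at $v$. Then $F$ has the stated form. Comparing the coefficients of the powers of $\lambda$ shows that $x_0$, and then all the $f_i$, vanish on $D$.
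\end{proof}

\subsection{Case $n\geq3$}

\begin{proposition}\label{prop:n3}
Let $n\geq3$ and $k=2$. If $X$ is smooth and $F$ is not a direct sum, then every transition map from $F$ to $F$ is linear.
\end{proposition}
\begin{proof}
Suppose that $\pi$ is ramified along a prime divisor $D$, and write $F$ as in Lemma \ref{lemma:normal form}. On $D$ we have $\partial F/\partial x_0=f_1=0$. Since $X$ is smooth, $\nabla f_0$ has no zeros on $D\setminus\{0\}$. So $D$ defines a reduced component of $\bbV(f_0)\subset\P^{n-1}$ that meets no other component. As $n-1\geq2$, the form $f_0$ is irreducible. The forms $f_1,\ldots,f_{d-2}$ have smaller degree and vanish on $D$, so they are zero. Then $F=x_0^d+f_0$ is a direct sum, a contradiction.

Hence there is a closed cone $E\subset N$ of codimension at least two, containing the vertex, outside of which $\pi$ is a covering. By \cite[Theorem 5.2]{Mi}, the link of a hypersurface singularity in $\C^{n+1}$ is $(n-2)$--connected. So the manifold $\hX\setminus\{0\}$ is simply connected, and it remains so after removing $\pi^{-1}(E)$. Thus $\pi$ is the universal covering of $N\setminus E$.

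A transition map $y$ from $F$ to $F$ satisfies $\pi\circ y=\pi$, since normalization is birational. So it extends to a deck transformation. Its coordinates are homogeneous of degree one, and by Hartogs' theorem they extend to sections of $\O_X(1)$. Hence $y$ is linear.
\end{proof}

\subsection{Case $n=2$}

For plane curves both halves of the last proof need a replacement. We begin with the ramification.

\begin{lemma}\label{lemma:ram curve}
Let $X$ be a smooth plane curve and $k=2$. If $\pi$ is ramified along a divisor, then $F$ is a direct sum.
\end{lemma}
\begin{proof}
We use Lemma \ref{lemma:normal form}. The divisor $D$ is a line through the origin, and we may assume that $p=(0,0,1)$. Every monomial of $F$ other than $x_0^d$ is divisible by $x_1$. Since $X$ is smooth, after rescaling $x_1$ we have
\[
F=\sum c_{ijl}\,x_0^ix_1^jx_2^l=x_0^d-x_1x_2^{d-1}+\cdots.
\]
Moreover, $c_{1,1,d-2}=0$ because $F_2(v)=0$ at $p$. We give $x_0^ix_1^jx_2^l$ the weight $i+d(j-1)$. The two displayed monomials have weight zero, and all other monomials of $F$ have positive weight. Call a monomial of $F$ \textsf{mixed} if $ij\neq0$. Mixed monomials have $1\leq i\leq d-2$, so their weights are distinct. We must show that there are none.

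Consider the curve $x=(t,u(t),1)$ in $\hX$ through $p$. We have $u=t^d+O(t^{d+1})$. Along this curve, the map \eqref{eq:sigma} has the form $y=(tR_0,uR_1,R_2)$, where $R_0,R_1,R_2$ are holomorphic and take the values $\zeta,\zeta^d,1$ at $t=0$. Let $a=(a_0,a_1,a_2)$ be a multi-index with $|a|\in\{0,2\}$. We multiply the equation $(\partial^aF)(y)=(\partial^aF)(x)$ by $x^a/t^d$. With falling factorials $(i)_r=i(i-1)\cdots(i-r+1)$, it becomes
\begin{equation}\label{eq:Ea}
\sum c_{ijl}\,(i)_{a_0}(j)_{a_1}(l)_{a_2}\;t^{i-d}u^j\,\big(R_0^{i-a_0}R_1^{j-a_1}R_2^{l-a_2}-1\big)=0.
\end{equation}
The order of $t^{i-d}u^j$ is the weight of the monomial. At $t=0$, the cases $a=(2,0,0)$ and $a=(0,0,2)$ give $\zeta^{d-2}=\zeta^d=1$. So $\zeta=-1$ and $d$ is even. Write $-R_0=1+\theta_0$, $R_1=1+\theta_1$ and $R_2=1+\theta_2$.

Suppose that $F$ has mixed monomials, and let $x_0^ix_1^jx_2^l$ be the one of least weight $\rho$. Let $r\geq1$ be the minimum of $\rho$ and the orders of $\theta_0,\theta_1,\theta_2$. Let $b_0,b_1,b_2$ be the coefficients of $t^r$ in these three functions. Put $c=c_{ijl}$ if $r=\rho$ and $c=0$ otherwise, and put $\kappa=c((-1)^i-1)$. Only the two monomials of weight zero and this mixed monomial can contribute to the coefficient of $t^r$ in \eqref{eq:Ea}. We obtain
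\[
\begin{array}{lrcl}
a=(0,0,0):& d\,b_0-b_1-(d-1)b_2+\kappa&=&0,\\
a=(2,0,0):& d(d-1)(d-2)\,b_0+i(i-1)\kappa&=&0,\\
a=(0,1,1):& -(d-1)(d-2)\,b_2+jl\kappa&=&0,\\
a=(0,0,2):& -(d-1)(d-2)\big(b_1+(d-3)b_2\big)+l(l-1)\kappa&=&0,\\
a=(0,2,0):& j(j-1)\kappa&=&0,\\
a=(1,1,0):& c\,ij\,((-1)^{i-1}-1)&=&0.
\end{array}
\]
If $r<\rho$, then $\kappa=0$ and hence $b_0=b_1=b_2=0$, contradicting the choice of $r$. So $c\neq0$. The last equation shows that $i$ is odd, so $\kappa\neq0$. The fifth gives $j=1$. Eliminating $b_0,b_1,b_2$ from the first four, we get
\[
(d-1)(d-2)=i(i-1)+l(l-1)+2l.
\]
Since $d-1=i+l$, this says that $l(i-1)=0$. As $i\leq d-2$, we have $l\geq1$. So $i=j=1$, contradicting $c_{1,1,d-2}=0$.
\end{proof}

The next lemma takes the place of simple connectedness. For a $2$--flat map $y$, put $\phi_1=F_1(y)$ and $\phi_2=F_2(y,y)$.

\begin{lemma}\label{lemma:trace}
Let $n=2$ and let $y$ be $2$--flat. If $\tr A$ is constant and $\phi_2=c\,\phi_1$ for a constant $c$, then $y$ is linear.
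\end{lemma}
\begin{proof}
Flatness gives $\partial_w\phi_1=d\cdot F_2(w,y)$ and $\partial_w\phi_2=d\cdot F_2(w,Ay)$ for $w\in T=x^\perp$. If $\phi_1\equiv0$, then $y=fx$ for some function $f$, and \eqref{eq:flat} shows that $f$ is constant.

Otherwise we may write $\phi_1=a^d$ with $a$ a unit. The hypothesis on $\phi_2$ gives $Ay-cy\in T^\perp=\C x$. So the nondegenerate plane $\langle x,y\rangle$ is $A$--invariant, and the trace of $A$ on it is $c$. Its orthogonal line $\C z$ is then an eigenline of $A$, with constant eigenvalue $\lambda=\tr A-c$. We have $T=\langle x,z\rangle$.

The map $\alpha=y-\lambda x$ and the function $a$ are both homogeneous of degree one, and both are killed by $\partial_z$. Hence $\alpha=av$ for a constant vector $v$. The flatness of $\alpha$ reads $(\partial_wa)F_2(v)=aF_3(w,v)$. By \eqref{eq:rules}, this says that the covector $\eta=F_2(v)/a^{d-2}$ is constant. Finally, $\eta(x)=\phi_1/a^{d-1}=a$. So $y=\lambda x+\eta(x)v$ is linear.
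\end{proof}

We also use that a smooth plane curve of degree $d\geq4$ has a unique $g^2_d$ (see \cite{ACGH}, Appendix A, Exercise 18). Thus every isomorphism between two such curves is induced by a linear map.

\begin{proposition}\label{prop:n2}
Let $X$ be a smooth plane curve and $k\in\{2,3\}$. Then every transition map from $F$ to $F$ is linear. If $F$ is a direct sum, so is every transition map from $F$ to any $G$.
\end{proposition}
\begin{proof}
\emph{Case $k=2$.} By Proposition \ref{prop:sum2} we may assume that $F$ is not a direct sum. By Lemma \ref{lemma:ram curve} and $\C^*$--equivariance, $\pi$ is a finite covering away from the vertex. So the transition maps from $F$ to $F$ are the finitely many branches of an unramified multivalued map on $\hX\setminus\{0\}$.

For each branch, $\tr A$ is holomorphic even where $F_2$ degenerates. To see this, use a local frame $w_1,w_2,\nu$ of $V$ with $w_1,w_2\in T$. The vectors $Aw_i=\partial_{w_i}y$ are holomorphic, and the coefficient of $\nu$ in $A\nu$ is $F_1(A\nu)/F_1(\nu)=F_2(y,\nu)/F_1(\nu)$. The elementary symmetric functions of the traces of all branches are thus holomorphic on $\hX\setminus\{0\}$ and homogeneous of degree zero. So they are constant, and hence each $\tr A$ is constant. Since $\phi_2=0$ by Lemma \ref{lemma:flat}, Lemma \ref{lemma:trace} applies.

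\emph{Case $k=3$.} Let $\cS$ be the space of $3$--flat maps on a small connected open set $U$ where $F_2$ is nondegenerate. Its elements solve the linear system $\partial_wy=F_2^{-1}F_3(w,y)$. So evaluation at any point embeds $\cS$ in $V$. For $y\in\cS$, equation \eqref{eq:dA} becomes
\[
F_2\big((\partial_wA)v\big)=(d-2)\big(F_4(w,v,y)-F_3(w,Av)\big).
\]
For any $z\in\cS$ we have
\[
F_4(w,z,v,y)=F_3(\partial_wz,v,y)=F_2(\partial_wz,Av)=F_3(w,z,Av).
\]
So the image of $\partial_wA$ is orthogonal to the values of all elements of $\cS$. If $\dim\cS=3$, then $A$ is constant, and all elements of $\cS$ are linear. If $\dim\cS\leq2$ and $F$ is a direct sum, then $\cS$ is spanned by the linear maps $p_ix$. This proves the second claim.

Suppose now that $y$ is a nonlinear transition map from $F$ to $F$. We take $U$ so small that all sheets of the cone map of $g_F^3$ give transition maps on $U$. By the above, $\cS=\langle x,y\rangle$. Equation \eqref{eq:rank one} used only $k\geq\delta+3$, so $\partial_wA$ vanishes on $T$. Its image lies in $x^\perp=T$. Hence $\tr A$ is constant.

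If $\deg g_F^3\geq3$, some transition map is a multiple of $y+cx$ with $c\in\C^*$. By Lemma \ref{lemma:flat},
\[
0=F_3(y+cx,y+cx,y+cx)=3c\,\phi_2+3c^2\phi_1,
\]
so $y$ is linear by Lemma \ref{lemma:trace}. If $\deg g_F^3\leq2$, then $g_F^3$ is Galois, and $y$ induces an automorphism of $X$. Since $d\geq4$, this automorphism is given by a linear map $M$, so $y=fMx$ for some function $f$. The ratio between $F_3[Mx]$ and $F_3[x]$ is a regular function on $X$, hence constant. So $f$ is constant and $y$ is linear. Both cases contradict the choice of $y$.
\end{proof}

\subsection{The fibers}

\begin{theorem}\label{theo:smooth}
Let $X=\bbV(F)$ be smooth. Then biduality of order $k$ holds for $F$ for all $2\leq k\leq d-1$.
\end{theorem}
\begin{proof}
By Theorem \ref{theo:singular} we may assume that $k=2$ or $(k,n)=(3,2)$. If $F$ is a direct sum, the result follows from Propositions \ref{prop:sum2} and \ref{prop:n2} and Corollary \ref{cor:reduction}. So let $s=1$. By Propositions \ref{prop:n3} and \ref{prop:n2} and Corollary \ref{cor:reduction}, the finite map $g_F^k:X\to Y=P_k(F)$ is birational. Thus it is the normalization of $Y$, and $\deg Y=de^{n-1}$.

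Let $P_k(G)=Y$, and let $X'$ be an irreducible component of $\bbV(G)$ dominating $Y$. We intersect $X'$ with the pullbacks of $n-1$ general hyperplanes under $y\mapsto G_k[y]$. The intersection consists of the base locus of $g_G^k$ in $X'$ and of $\deg(g_G^k|_{X'})\deg Y$ further points. By B\'ezout's inequality \cite[Example 8.4.2]{Fu}, it has at most $e^{n-1}\deg X'\leq de^{n-1}$ irreducible components. Therefore $\deg X'=d$, the base locus is empty, and $g_G^k:X'\to Y$ is finite and birational. It follows that $g_F^k=g_G^k\circ\varphi$ for a birational morphism $\varphi:X\to X'$, and that $\varphi^*\O_{X'}(e)\simeq\O_X(e)$.

We claim that $\varphi$ is induced by a linear map $M$. This is clear if $e=1$. If $n\geq3$, then $X$ is simply connected, so its Picard group has no torsion and $\varphi^*\O_{X'}(1)\simeq\O_X(1)$. If $n=2$ and $d\geq4$, then the geometric and arithmetic genera of $X'$ agree. So $X'$ is smooth, and $\varphi$ is an isomorphism of smooth plane curves. This proves the claim.

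The ratio between $G_k[Mx]$ and $F_k[x]$ is a regular function on $X$, hence constant. So a multiple of $M$ is a transition map from $F$ to $G$. By Proposition \ref{prop:linear}, $G$ is a multiple of $F$.
\end{proof}

\begin{corollary}\label{cor:waring}
Let $d\geq3$, $n\geq2$ and $r\geq n+2$. The Hessian correspondence on the variety of forms of border Waring rank at most $r$ is birational onto its image. In particular, so is $H_{d,n}$.
\end{corollary}
\begin{proof}
By Theorem \ref{theo:smooth} it suffices to show that a general such form is smooth and has a one-dimensional center. Both conditions are open and the variety is irreducible, so one example is enough. The form $F=\sum x_i^d+\varepsilon(\sum x_i)^d$ is smooth for small $\varepsilon\neq0$. At the $i$--th coordinate point, $F_2$ has matrix $E_{ii}+\varepsilon J$, where $J$ is the all-ones matrix. If $A\in\cZ(F)$, then all the matrices $(E_{ii}+\varepsilon J)A$ are symmetric. Taking differences and using $n\geq2$, we see that $A$ is diagonal. Then $JA$ is symmetric, so $A$ is scalar.
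\end{proof}

\section{Reconstruction algorithm}\label{sec:alg}

Classical biduality recovers $X$ as the envelope of its tangent hyperplanes. In higher order, $X$ is a component of the envelope of its polars. For a variety $Y\subset\P(S^kV^*)$, let $W$ be the closure of
\[
\{(q,x)\in Y_{\mathrm{reg}}\times\P^n:\text{ every form in the affine tangent space }\widehat T_qY\text{ vanishes at }x\}.
\]

\begin{lemma}\label{lemma:envelope}
If $\delta=0$ and $Y=P_k(F)$, then the closure of the graph of $g_F^k$ is an irreducible component of $W$.
\end{lemma}
\begin{proof}
Let $x\in\hX$ be general and let $q=F_k[x]$. Then $\widehat T_qY=\{F_{k+1}(w):w\in T\}$. The form $F_{k+1}(w)$ takes the value $F_1(w)=0$ at $x$, so $(q,x)\in W$. Its differential at $x$ is $kF_2(w)$, and these differentials span a space of dimension $n$. So $x$ is an isolated point of the fiber of $W$ over $q$. Hence $W$ has dimension at most $n-1$ at $(q,x)$.
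\end{proof}

Every twist of $F$ is projectively equivalent to $F$, so the lemma applies to it as well. This proves the correctness of the following algorithm. It covers all smooth hypersurfaces, including the quartics with $n\geq3$ odd, for which \cite{SA} asks for an algorithm. We make no claim about its complexity.

\begin{algorithm}[H]
\caption{}\label{alg:1}
\noindent\textsf{Input:} $d$ and the ideal of $Y=P_k(F)$, where $\delta=0$ and $F$ satisfies the hypotheses of Theorem \ref{theo:singular} or Theorem \ref{theo:smooth}.

\noindent\textsf{Output:} all $G\in\P(S^dV^*)$ with $P_k(G)=Y$.
\begin{enumerate}
\item Compute $W$ from the Jacobian matrix of the ideal of $Y$.
\item Decompose $W$ into irreducible components and project them to $\P^n$.
\item For each image that is a hypersurface $\bbV(G)$ of degree $d$, compute $P_k(G)$. Return those $G$ with $P_k(G)=Y$.
\end{enumerate}
\end{algorithm}

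\begin{example}
Let $k=n=2$, and consider the net of conics $z_0x_0^2+z_1x_1^2+z_2x_2^2$. Take $d=4$ and $Y=\bbV(z_0^2+z_1^2+z_2^2)$. The tangent pencil at $z\in Y$ has the four base points given by $x_i^2=z_i$. They sweep out a single curve, the Fermat quartic, whose Hessian map has degree $4$. For $d=3$ and $Y=\bbV(z_0^3+z_1^3+z_2^3)$, the base points are given by $x_i=\pm z_i$. They sweep out the four cubics $x_0^3\pm x_1^3\pm x_2^3$ found in \cite{SA}, each with a birational Hessian map.
\end{example}

\section{Conclusions}

For smooth hypersurfaces of positive dimension, direct sums are the only obstruction to biduality, in every order. The same is true for all irreducible hypersurfaces that are not cones, once the order is at least $\delta+3$, or at least $\delta+4$ if the dual variety is a curve.

Among irreducible hypersurfaces with $\delta=0$, our results leave two cases open: singular hypersurfaces that are not direct sums when $k=2$, and singular plane curves when $k=3$. We know no counterexample in either case. We also do not know the best possible bound in terms of $\delta$, and we have not treated binary forms.

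\end{document}
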